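\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}^d}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\diver}{\operatorname{div}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cross-diffusion through the segregation transition]{Derivation of population
cross-diffusion systems through the segregation transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cross-diffusion systems for $n$ species are obtained, globally in time, from Brownian
particles whose diffusion coefficients grow exponentially with the density of their
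neighbors. The number of neighbors may stay fixed (hydrodynamic scaling) or diverge more
slowly than the logarithm of the particle number. The space dimension, the interaction
strength, and the $L^2$ initial data are arbitrary, and phase transitions are allowed.
Every limit point solves a possibly degenerate system whose fluxes are given by the
activities of a Gibbs point process. For two species with pure cross-diffusion in the
moderate regime, this system is computed explicitly and shown to be uniquely solvable.
It agrees with the system of Shigesada--Kawasaki--Teramoto type at low densities and
replaces it where the species segregate. There, the mean-field system can fail to
describe the particles even when it is parabolic.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to identify the macroscopic motion of populations that may repel each other
strongly enough to segregate. We show that a class of stochastic particle systems leads to
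\begin{equation}\label{1.lim}
  \pa_t u_i = \diver(u_i\na U_i) + \sigma_i\Delta z_i(u),\quad
  z_i(u)=\exp\frac{\pa\Phi}{\pa u_i}(u),\quad u_i(0)=u_{0,i}\quad\mbox{in }\T,\ t>0.
\end{equation}
Here, $u=(u_1,\ldots,u_n)$ collects the population densities, $\T=\R^d/{\mathbb Z}^d$,
$\sigma_i>0$, the $U_i$ are environmental potentials, and $\Phi$ is a convex free energy
determined by the interactions. If $\Phi$ is replaced by the mean-field expression
$$
  \Phi_0(u)=S(u)+\frac12\sum_{i,j=1}^n a_{ij}u_iu_j,\qquad
  S(u)=\sum_{i=1}^n u_i(\log u_i-1),
$$
then \eqref{1.lim} becomes a system of Shigesada--Kawasaki--Teramoto (SKT) type
\cite{SKT79},
\begin{equation}\label{1.skt}
  \pa_t u_i = \diver(u_i\na U_i)
  + \sigma_i\Delta\bigg(u_i\exp\sum_{j=1}^n a_{ij}u_j\bigg).
\end{equation}
When cross-diffusion dominates, $\Phi_0$ is not convex and \eqref{1.skt} is backward
parabolic at high densities, so it cannot be expected to describe large data.

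The particles are labeled by $k\in I_1\cup\cdots\cup I_n$, and we write $i(k)=i$ for
$k\in I_i$. Their positions solve
\begin{equation}\label{1.pl}
  \d X_k = -\na U_{i(k)}(X_k)\d t + \big(2\sigma_{i(k)}e^{h_k}\big)^{1/2}\d W_k,\quad
  h_k=\frac1N\sum_{l\neq k}B^\eta_{i(k)i(l)}(X_k-X_l),
\end{equation}
where the $W_k$ are independent Brownian motions, $B_{ij}^\eta(x)=\eta^{-d}B_{ij}(x/\eta)$,
and $a_{ij}=\int B_{ij}\d x$. The number of particles is of order $N$, and the number of
neighbors of a particle is of order
$$
  \lambda_N=N\eta^d.
$$

Particle systems with interacting diffusion coefficients were used by Chen, Daus,
Holzinger, and J\"ungel \cite{CDHJ21} to derive SKT-type equations. For two species
without self-interaction, \eqref{1.pl} is the periodic version of their model with the
nonlinearities $f_i(r)=\sigma_i(e^r-1)$. Their theorem requires small data and an
interaction radius that shrinks logarithmically, so that each particle has
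$N^{1-o(1)}$ neighbors. Both conditions keep the particles close to independent ones.
Segregation, which motivated \cite{SKT79}, appears in \cite{CDHJ21} only in the
simulations.

We remove the smallness condition and work with few neighbors: either
$\lambda_N=\lambda$ is fixed, or $\lambda_N\to\infty$ and $\lambda_N=o(\log N)$.
Our main result is that all limit points of the empirical measures are global weak
solutions to \eqref{1.lim}. Nothing is assumed about the Gibbs states of the particles or
about the regularity of the solutions. For two species with $a_{11}=a_{22}=0$,
$a_{12}=1$, and $\lambda_N\to\infty$, we obtain a complete description:
\begin{equation}\label{1.z}
  z(u)=\begin{cases}(u_1e^{u_2},\,u_2e^{u_1}) & \mbox{if }u\notin{\mathcal C},\\
  \big(\zeta(u_1+u_2),\,\zeta(u_1+u_2)\big) & \mbox{if }u\in{\mathcal C},\end{cases}
\end{equation}
with an explicit coexistence region ${\mathcal C}$ and an explicit function $\zeta$.
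The map \eqref{1.z} is monotone, although its first branch is not monotone on the whole
quadrant. This yields uniqueness and a law of large numbers for all data. In
${\mathcal C}$, the species segregate at the scale of the interaction, and their
encounter rate stays below one however large $u_1u_2$ is.

We now place these results in the literature. Moderate interactions go back to
Oelschl\"ager \cite{Oel85} and, for diffusion coefficients, to Jourdain and M\'el\'eard
\cite{JoMe98}. Nonlocal SKT systems were derived in \cite{FoMe15} and localized in
\cite{DiMo21}. Derivations from Markov chains and repulsive random walks are given in
\cite{DDD19,BMM21,BBM25}. More recent works treat strong propagation of chaos for
cross-diffusion systems \cite{LYZ26}, the fluctuations of the model of \cite{CDHJ21}
\cite{Hub26}, and the porous-medium equation in the whole regime $\lambda_N\to\infty$
\cite{KiPa26}. In all these works, the limit is the equation predicted by the mean-field
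computation. The same is true for Kac potentials observed at the scale of their range
\cite{GLM00}.

At fixed $\lambda$, the problem belongs to the theory of hydrodynamic limits, and our
proof follows the one-block and two-block scheme of Guo, Papanicolaou, and Varadhan
\cite{GPV88}. For a single conserved quantity, Rezakhanlou \cite{Rez90} extended this
scheme to lattice models with phase transitions; we borrow his idea of comparing chemical
potentials instead of densities. Brownian particles interacting through the drift were
treated by Varadhan \cite{Var91} for $d=1$ and by Butt\`a and Lebowitz \cite{BuLe99} for
smooth solutions. The closest multi-species result that we know is due to Dirr,
Stamatakis, and Zimmer \cite{DSZ17}. They derive a system of the form \eqref{1.lim} from
zero-range processes, which have product equilibria, for smooth profiles below the
critical density. The one-species version of \eqref{1.pl} was constructed in equilibrium
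by Kondratiev, Lytvynov, and R\"ockner \cite{KLR06}. For two species without
self-interaction, the equilibrium measure is the soft Widom--Rowlinson model, which
demixes at high density if $d\ge2$ and the kernel is even and positive near the origin
\cite{GeHa96}. The convex envelope behind \eqref{1.z} is the one given by Lebowitz--Penrose
theory \cite{LePe66}. Ducasse, Santambrogio, and Yolda\c{s} \cite{DSY21} studied its
Wasserstein gradient flow, which is a different system. We are not aware of an earlier
derivation of a cross-diffusion system from continuum particles that remains valid across
a demixing transition.

Our main tool is that the factor $e^{h_k}$ cancels the dependence of the Gibbs weight on
$X_k$. The entropy production therefore controls an unweighted $H^1(\T)$ norm in each
particle position, for frozen positions of the other particles. Sobolev's inequality then
tames the exponentially large coefficients, and a translation of one particle gives the
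two-block estimate with the sharp order in the distance.

Section \ref{sec.main} contains the assumptions and results. The free energy is studied in
Section \ref{sec.free}. The local equilibrium estimates of Section \ref{sec.loc} lead to
the main theorem in Section \ref{sec.conv}. Sections \ref{sec.max}--\ref{sec.seg} deal
with formula \eqref{1.z}, uniqueness, and segregation. Three elementary lemmas are
collected in the appendix.

\section{Assumptions and main results}\label{sec.main}

Let $d,n\ge1$ and $T>0$ be arbitrary. Our hypotheses are as follows.

\begin{enumerate}[({A}1)]
\item \textbf{Data:} $\sigma_i>0$, $U_i\in C^\infty(\T)$, and $0\le u_{0,i}\in L^2(\T)$
has mass $\bar u_i>0$. The set $I_i$ has $\lfloor \bar u_iN\rfloor$ elements. The initial
positions are independent of each other and of the Brownian motions, and $X_k(0)$ has the
density $u_{0,i}/\bar u_i$ for $k\in I_i$.
\item \textbf{Interaction potentials:} $B_{ij}\in C_0^\infty(\R^d)$ is nonnegative and
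supported in the unit ball, and $B_{ij}(x)=B_{ji}(-x)$.
\item \textbf{Scaling:} Either $\lambda_N=\lambda\in(0,\infty)$ for all $N$, or
$\lambda_N\to\lambda:=\infty$ and $\lambda_N/\log N\to0$.
\item \textbf{Pure cross-diffusion} (only where stated)\textbf{:} $n=2$,
$B_{11}=B_{22}=0$, and $a_{12}=1$.
\end{enumerate}

\begin{remark}[Discussion]\rm
\textit{Nonlinearity:} The exponential law and the symmetry in (A2) make \eqref{1.pl}
reversible when $U_i=0$, and our proof depends on this. The linear law of the classical
SKT model is not covered.

\textit{Scaling:} The regime (A3) is disjoint from that of \cite{CDHJ21}. We expect that
for $\lambda_N\gg\log N$, metastable mixtures survive on macroscopic time scales and the
limit changes, but we do not prove this.

\textit{Size of the data:} The masses $\bar u_i$ are arbitrary, so the condition
$a_{12}=1$ only fixes the unit of density.
\qed
\end{remark}

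We set $a_*=\max_{i,j}a_{ij}$ and write $|u|=\sum_i|u_i|$ for vectors of densities or
particle numbers. For $\lambda<\infty$ and $\ell\ge1$, let $\Lambda=[0,\ell]^d$ and
$V=\lambda\ell^d$. The normalized partition function of $m_i$ particles of species $i$ is
$$
  Q_\ell(m)=\ell^{-d|m|}\int_{\Lambda^{|m|}}
  \exp\bigg(-\frac1\lambda\sum_{k<l}B_{i(k)i(l)}(y_k-y_l)\bigg)\d y,\quad m\in\N_0^n.
$$
For $u\in[0,\infty)^n$ and $\lambda\in(0,\infty]$, we define
\begin{equation}\label{2.psi}
  \psi_{\lambda,\ell}(u)=-\frac1V\log Q_\ell(\lfloor Vu\rfloor),\quad
  \psi_{\infty,\ell}=\lim_{\lambda\to\infty}\psi_{\lambda,\ell},\quad
  \psi=\lim_{\ell\to\infty}\psi_{\lambda,\ell},\quad \Phi=S+\psi.
\end{equation}

\begin{proposition}[Free energy]\label{prop.free}
Let (A2) hold and $\lambda\in(0,\infty]$. The limits in \eqref{2.psi} exist locally
uniformly, $\Phi$ is continuous and convex, and $\pa_i\psi(u)$ exists if $u_i>0$.
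The activities $z_i(u)=u_ie^{\pa_i\psi(u)}$, with $z_i(u)=0$ if $u_i=0$, are continuous
on $[0,\infty)^n$ and satisfy $u_i\le z_i(u)\le u_ie^{a_*|u|}$. The level sets of
$z=(z_1,\ldots,z_n)$ are convex. Moreover:

{\rm (i)} If $\lambda=\infty$ and the matrix kernel $(B_{ij}(x-y))$ is positive
semidefinite, then $\Phi=\Phi_0$.

{\rm (ii)} If (A4) holds, then $z_i(u)\le4|u|$ for every $\lambda\in(0,\infty]$.
\end{proposition}

A nonnegative function $u$ is a \emph{weak solution} to \eqref{1.lim} if $u$ and $z(u)$
are integrable on $(0,T)\times\T$, the curve $t\mapsto u(t)\d x$ has a weakly continuous
measure-valued version, and
\begin{equation}\label{2.weak}
  \langle u_i(t),\phi\rangle=\langle u_{0,i},\phi\rangle
  +\int_0^t\int_{\T}\big(\sigma_iz_i(u)\Delta\phi-u_i\na U_i\cdot\na\phi\big)\d x\d\tau
\end{equation}
for all $i$, $t\in[0,T]$, and $\phi\in C^\infty(\T)$. Let ${\mathcal M}$ be the space of
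finite nonnegative measures on $\T$ with the weak topology, and set
$$
  \rho_i^N=\frac1N\sum_{k\in I_i}\delta_{X_k},\qquad
  J_i^N=\frac1N\sum_{k\in I_i}e^{h_k}\delta_{X_k},\qquad
  \Theta_i^N(t)=\int_0^tJ_i^N\d\tau.
$$
Our main result reads as follows.

\begin{theorem}[Macroscopic limit]\label{thm.conv}
Let (A1)--(A3) hold. The laws of $(\rho^N,\Theta^N)$ are tight in
$C([0,T];{\mathcal M}^{2n})$. For every limit point $(\rho,\Theta)$, almost surely,
$\rho(t)=u(t)\d x$ for a.e.\ $t$, where $u$ is a weak solution to \eqref{1.lim}, and
$\Theta(t)=(\int_0^tz(u)\d\tau)\d x$. Furthermore,
$$
  \E\int_0^T\int_{\T}\big|\na\sqrt{z_i(u)}\big|^2\d x\d t<\infty,\quad i=1,\ldots,n.
$$
\end{theorem}

In the setting of Proposition \ref{prop.free}(i), this derives \eqref{1.skt} for large
data and all times. Part (ii) shows that under (A4), the exponential growth in
\eqref{1.skt} is lost at every $\lambda$.

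For $s>2$, let $u_-(s)<u_+(s)$ be the positive numbers with $u_-+u_+=s$ and
$u_-e^{-u_-}=u_+e^{-u_+}$. We define
$$
  \zeta(s)=u_+e^{u_-}=u_-e^{u_+},\qquad
  {\mathcal C}=\big\{u:\ s=u_1+u_2>2,\ u_-(s)<u_1<u_+(s)\big\}.
$$

\begin{proposition}[Maxwell construction]\label{prop.max}
Let (A2) and (A4) hold and $\lambda=\infty$. Then $z$ is given by \eqref{1.z}, and
\begin{equation}\label{2.mon}
  (z(u)-z(u'))\cdot(u-u')\ge0\quad\mbox{for all }u,u'\in[0,\infty)^n.
\end{equation}
\end{proposition}

\begin{theorem}[Law of large numbers]\label{thm.uniq}
Let (A1)--(A3) and one of the following conditions hold:
\begin{enumerate}[\rm (i)]
\item $n=1$;
\item (A4) holds and $\lambda=\infty$;
\item (A4) holds, $\sigma_1=\sigma_2$, $U_1=U_2$, and $u_{0,1}=u_{0,2}$.
\end{enumerate}
Then \eqref{1.lim} has exactly one weak solution $u$, and $\rho^N\to u$ in probability in
$C([0,T];{\mathcal M}^n)$.
\end{theorem}

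By exchangeability within each species, this implies propagation of chaos at every time
\cite[Proposition I.2.2]{Szn91}. Outside these cases, we do not know whether the weak
solution is unique, and Theorem \ref{thm.conv} gives convergence along subsequences only.
In particular, we leave open whether \eqref{2.mon} holds under (A4) for $\lambda<\infty$.

\begin{theorem}[Segregation]\label{thm.seg}
Let (A1)--(A4) hold with $\lambda=\infty$, and let $u$ be the solution from Theorem
\ref{thm.uniq}.

{\rm (i)} Set $\kappa(u)=u_1u_2$ for $u\notin{\mathcal C}$ and
$\kappa(u)=u_-(|u|)u_+(|u|)$ for $u\in{\mathcal C}$. Then $\kappa\le1$,
$\kappa(u)<u_1u_2$ in ${\mathcal C}$, and for all $g\in C(\T)$,
$$
  \E\int_0^T\frac1{N^2}\sum_{k\in I_1}\sum_{l\in I_2}g(X_k)B_{12}^\eta(X_k-X_l)\d t
  \to\int_0^T\int_{\T}g\,\kappa(u)\d x\d t.
$$

{\rm (ii)} Let $U_1=U_2=0$, and let $u_0$ take values in ${\mathcal C}$ with
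$u_{0,1}+u_{0,2}$ constant. Then $u(t)=u_0$ for all $t$. If $u_0$ is continuous and not
constant, $u$ does not solve \eqref{1.skt}.
\end{theorem}

\begin{remark}\rm
Independent particles would have the encounter rate $u_1u_2$. By part (i), the true rate in
${\mathcal C}$ is that of the pure phases $(u_\pm,u_\mp)$, which behaves like
$|u|^2e^{-|u|}$ for large $|u|$. In part (ii), $u_0$ can be smooth with values close to
$(u_+,u_-)$. Then $u_{0,1}u_{0,2}<1$, so the diffusion matrix of \eqref{1.skt} has positive
eigenvalues. Hence parabolicity of \eqref{1.skt} does not imply that it describes the
particles.
\qed
\end{remark}

\section{Proof of Proposition \ref{prop.free}}\label{sec.free}

The arguments adapt the classical theory \cite{Rue69,LePe66}. We give them because we need
ratios of partition functions to converge uniformly in the boundary condition and along
$\lambda_N$.

{\em Step 1: Insertion of a particle.} Let $\ell>2$, $\Lambda^\circ=[1,\ell-1]^d$, and
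$\theta=(1-2/\ell)^d$. A \emph{boundary condition} $\omega$ is a family of bounded
functions $\omega_i\ge0$ on $\Lambda$ that vanish on $\Lambda^\circ$. Particles outside
$\Lambda$ create such a family. We define $Q_\ell(m|\omega)$ by adding
$\sum_k\omega_{i(k)}(y_k)$ to the energy, and we denote by $\E_m$ the corresponding Gibbs
expectation. Let $h(y)=\omega_i(y)+\lambda^{-1}\sum_lB_{i\,i(l)}(y-y_l)$ and
$Y=\ell^{-d}\int_\Lambda e^{-h}\d y$. Then
$$
  r_i(m|\omega):=\frac{Q_\ell(m+e_i|\omega)}{Q_\ell(m|\omega)}=\E_mY.
$$
Jensen's inequality on $\Lambda^\circ$ and on $\Lambda$ gives
\begin{equation}\label{3.r}
  \theta e^{-a_*|m|/(\theta V)}\le r_i(m|\omega)\le1,\qquad r_i(m|0)\ge e^{-a_*|m|/V}.
\end{equation}
Next, we insert two particles, following Ginibre \cite{Gin67}. Since
$e^{-B_{ii}/\lambda}\ge1-B_{ii}/\lambda$ and $h\ge0$,
$$
  r_i(m|\omega)\,r_i(m+e_i|\omega)\ge\E_mY^2-\frac{a_*}{V}\E_mY
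  \ge r_i(m|\omega)\Big(r_i(m|\omega)-\frac{a_*}V\Big).
$$
Together with \eqref{3.r}, this shows for $|m|\le KV$ and large $\ell$ and $V$ that
\begin{equation}\label{3.gin}
  \log r_i(m+e_i|\omega)-\log r_i(m|\omega)\ge-C_K/V.
\end{equation}

{\em Step 2: Existence of the limits.} By \eqref{3.r},
$|\psi_{\lambda,\ell}(u)-\psi_{\lambda,\ell}(u')|\le a_*K(|u-u'|+n/V)$ for
$|u|,|u'|\le K$. Thus pointwise limits as $V\to\infty$ are locally uniform and locally
Lipschitz continuous. For fixed $\ell$ and $\lambda\to\infty$, Sanov's theorem and
Varadhan's lemma \cite[Theorems 6.2.10 and 4.3.1]{DeZe98} show that $\psi_{\infty,\ell}$
exists and
\begin{equation}\label{3.var}
  (S+\psi_{\infty,\ell})(u)=\inf_\varrho\ \ell^{-d}\bigg(\int_\Lambda S(\varrho)\d x
  +\frac12\sum_{i,j}\int_\Lambda\int_\Lambda
  B_{ij}(x-y)\varrho_i(x)\varrho_j(y)\d x\d y\bigg),
\end{equation}
where $\varrho:\Lambda\to[0,\infty)^n$ runs over the profiles with mean $u$. (The diagonal
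terms $k=l$ change the energy by $O(1)$ only.)

Let $\Phi_\ell=S+\psi_{\lambda,\ell}$ and $Z_\ell(m)=V^{|m|}Q_\ell(m)/m!$. By Stirling's
formula, $-V^{-1}\log Z_\ell(\lfloor Vu\rfloor)=\Phi_\ell(u)+o(1)$ as $V\to\infty$.
Place $\lfloor L/(\ell+1)\rfloor^d$ cubes of side $\ell$ at mutual distance at least one
in $[0,L]^d$. They do not interact, so $Z_L(\sum_bm^b)\ge\prod_bZ_\ell(m^b)$, where $b$
labels the cubes. Choose $m^b=\lfloor Vu\rfloor$ in a fraction $\alpha$ of the cubes and
$m^b=\lfloor Vu'\rfloor$ in the others. Using the equicontinuity above, we find that
$$
  \limsup_{L\to\infty}\Phi_L(\alpha u+(1-\alpha)u')
  \le\alpha\Phi_\ell(u)+(1-\alpha)\Phi_\ell(u')+o(1)\quad\mbox{as }\ell\to\infty.
$$
For $\lambda=\infty$, this follows by letting $\lambda\to\infty$ before $L\to\infty$. The
case $\alpha=1$ shows that $\Phi=\lim\Phi_\ell$ exists, and the general case shows that it
is convex.

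{\em Step 3: Ratios of partition functions.} Assume (A3). We choose integers
$\ell=\ell_N\to\infty$ so slowly that
\begin{equation}\label{3.ell}
  \lambda_N\ell^{2d}=o(\log N),\qquad
  \psi_{\lambda_N,\ell}\to\psi,\quad\psi_{\lambda_N,\ell-2}\to\psi
  \quad\mbox{locally uniformly}.
\end{equation}
By a diagonal argument, we may require the same for all kernels $\beta B_{ij}$ with rational
$\beta>0$. From now on, $V=\lambda_N\ell^d$. Since
$\theta^{|m|}Q_{\ell-2}(m)\le Q_\ell(m|\omega)\le Q_\ell(m)$, we have for every $K$
\begin{equation}\label{3.unif}
  \sup_{|m|\le KV,\ \omega}\big|V^{-1}\log Q_\ell(m|\omega)+\psi(m/V)\big|\to0
  \quad\mbox{as }N\to\infty.
\end{equation}
We claim that $\pa_i\psi$ exists where $u_i>0$ and that
\begin{equation}\label{3.ratio}
  \sup_{|m|\le KV,\ \omega}\bigg|\frac{m_i}{Vr_i(m-e_i|\omega)}-z_i(m/V)\bigg|\to0,
\end{equation}
where the fraction is zero if $m_i=0$.

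Let $m/V\to u$ with $u_i>0$ along a sequence of $N$, with arbitrary $\omega$. Interpolate
the function $t\mapsto-V^{-1}\log Q_\ell(m+Vte_i|\omega)-Ct^2$ linearly between the points
of $V^{-1}{\mathbb Z}$, for $|t|<u_i/2$. By \eqref{3.gin}, it is concave if $C$ is large,
and by \eqref{3.unif}, it converges to $\psi(u+te_i)-Ct^2$. So $\psi(u+te_i)$ is
semiconcave in $t$. It is also semiconvex, as $\Phi$ is convex. Hence it is
differentiable, and Lemma \ref{lem.concave} yields
$-\log r_i(m-e_i|\omega)\to\pa_i\psi(u)$. With $\omega=0$, \eqref{3.r} gives
$0\le\pa_i\psi(u)\le a_*|u|$, which are the stated bounds for $z_i$.

These bounds show that $z_i$ is continuous where $u_i=0$. If $u^{(k)}\to u$ and $u_i>0$,
Lemma \ref{lem.concave} for the functions $t\mapsto-\Phi(u^{(k)}+te_i)$ gives
$z_i(u^{(k)})\to z_i(u)$. Finally, if $m/V\to u$ with $u_i=0$, both terms in
\eqref{3.ratio} tend to zero by \eqref{3.r}. Thus \eqref{3.ratio} follows by compactness.

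{\em Step 4: Remaining properties.} Since $z_i(u)=0$ exactly if $u_i=0$, a level set
$\{z=c\}$ lies in the relative interior of one face of $[0,\infty)^n$. There, it is the set
of minimizers of the convex function $\Phi(u)-\sum_{c_i>0}u_i\log c_i$, so it is convex.

Constant profiles in \eqref{3.var} give $\Phi\le\Phi_0$ for $\lambda=\infty$. In case (i),
we apply the semidefiniteness to $\varrho1_\Lambda-u1_{[-1,\ell+1]^d}$. This bounds the sum
of the double integrals in \eqref{3.var} from below by
$(2\ell^d-(\ell+2)^d)\sum_{i,j}a_{ij}u_iu_j$. Jensen's inequality for $S$ then gives
$\Phi\ge\Phi_0$.

In case (ii), let $u_1,u_2>0$, $\xi=\na\Phi(u)$, and $p(\xi')=\sup_v(\xi'\cdot v-\Phi(v))$.
Then $p(\xi)=\xi\cdot u-\Phi(u)$, and hence $|u|\ge p(\xi)-p(\xi-(1,1))$. As $\psi=0$ on
the axes, $p(\xi)\ge\max_iz_i(u)$. As $\psi\ge0$, we have
$p(\xi-(1,1))\le(z_1(u)+z_2(u))/e$. Thus $|u|\ge(1-2/e)\max_iz_i(u)$, and (ii) follows by
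continuity.

\section{Local equilibrium estimates}\label{sec.loc}

We assume (A1)--(A3) and take $N$ large. Constants $C$ do not depend on $N$ or on cut-off
parameters. Let $\widehat X_k$ be the configuration $X$ without particle $k$, and set
$$
  H(X)=\frac1N\sum_{k<l}B^\eta_{i(k)i(l)}(X_k-X_l),\quad
  \d\mu=Z^{-1}e^{-H(X)}\d X,\quad \d\mu_k=Z^{-1}e^{-H(\widehat X_k)}\d\widehat X_k,
$$
where $Z\le1$ makes $\mu$ a probability measure. Since $H(X)=H(\widehat X_k)+h_k$,
\begin{equation}\label{4.key}
  e^{h_k}\d\mu=\d X_k\,\d\mu_k.
\end{equation}
For a smooth probability density $F>0$ with respect to $\mu$, we write $\E_F$ for the
expectation and set
$$
  \I(F)=\frac1N\sum_k\int e^{h_k}|\na_k\sqrt F|^2\d\mu
  =\frac1N\sum_k\int\|\sqrt{F}(\cdot,\widehat X_k)\|_{\dot H^1(\T)}^2\d\mu_k .
$$
For fixed $N$, the coefficients of \eqref{1.pl} are smooth and nondegenerate. So the
process is well defined and has a smooth positive density for $t>0$.

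\begin{lemma}[Entropy production]\label{lem.ent}
Let $0\le t_0<T$, and let $\Psi\in[1,2]$ be a random variable depending on the path up to
time $t_0$. Let $F_t$ be the density of $X(t)$ under the probability measure tilted by
$\Psi/\E\Psi$. Then $\int_{t_0}^T\I(F_t)\d t\le C$.
\end{lemma}

\begin{proof}
By the Markov property, $F_t$ solves the forward equation for $t>t_0$. By \eqref{4.key},
the second-order part of the generator is symmetric in $L^2(\mu)$. Young's inequality and
$h_k\ge0$ show that ${\mathcal H}(t)=\int F_t\log F_t\d\mu\ge0$ satisfies
\begin{align*}
  \frac{\d{\mathcal H}}{\d t}
  &=-4\sum_k\sigma_{i(k)}\int e^{h_k}|\na_k\sqrt{F_t}|^2\d\mu
  -\sum_k\int\na U_{i(k)}(X_k)\cdot\na_kF_t\d\mu\\
  &\le-2N\min_i\sigma_i\,\I(F_t)+CN.
\end{align*}
It remains to show that ${\mathcal H}(t_0)\le CN$. For $\Psi=1$, we have
${\mathcal H}(0)\le CN+\E H(X(0))+\log Z\le CN$, because $u_0\in L^2$ and
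$\|B_{ij}^\eta\|_{L^1}=a_{ij}$. The differential inequality extends this bound to $[0,T]$.
Tilting multiplies the density at time $t_0$ by at most $2$, which preserves the bound.
\end{proof}

With $\ell$ from \eqref{3.ell}, let $\Lambda_x$ and $\Lambda_x^+$ be the cubes centered at
$x\in\T$ with sides $\ell\eta$ and $2\ell\eta$. Then $N|\Lambda_x|=V$. We introduce the
block averages
$$
  v_i(x)=\frac{\rho_i^N(\Lambda_x)}{|\Lambda_x|},\qquad
  j_i(x)=\frac{J_i^N(\Lambda_x)}{|\Lambda_x|},\qquad
  v^+(x)=\sum_i\frac{\rho_i^N(\Lambda_x^+)}{|\Lambda_x|}.
$$
They satisfy $|v|\le v^+$, $v_i\le j_i$, and $\int v^+\d x\le C$.

\begin{lemma}[Tails]\label{lem.tail}
There exists $\gamma\in(0,1)$ such that $\E_F\int|j|\d x\le C(1+\I(F))$ and, for all $K\ge1$,
$$
  \E_F\frac1N\sum_ke^{h_k}1_{\{h_k>K\}}+\E_F\int_{\T}|j|1_{\{v^+>K\}}\d x
  \le CK^{-\gamma}(1+\I(F)).
$$
\end{lemma}

\begin{proof}
Fix $p>2$ with $H^1(\T)\hookrightarrow L^p(\T)$ and set $\gamma=1-2/p$. Let
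${\mathcal J}=\E_F\int|j|\d x=N^{-1}\sum_k\E_Fe^{h_k}$, which is finite. Let
$D_k\subset\T$ be sets that depend on $\widehat X_k$ and have measure at most $C/K$.
H\"older's and Sobolev's inequalities in the variable $X_k$ give
$$
  \int_{D_k}F\d X_k\le CK^{-\gamma}\int_{\T}\big(F+|\na_k\sqrt F|^2\big)\d X_k.
$$
By \eqref{4.key}, it follows that
\begin{equation}\label{4.sob}
  \frac1N\sum_k\E_F\big[e^{h_k}1_{\{X_k\in D_k\}}\big]\le CK^{-\gamma}({\mathcal J}+\I(F)).
\end{equation}
Since $\int h_k\d X_k\le C$, we may take $D_k=\{X_k:h_k>K\}$. Then
${\mathcal J}\le Ce^K+CK^{-\gamma}({\mathcal J}+\I(F))$. Choosing $K$ large, we obtain
${\mathcal J}\le C(1+\I(F))$, and \eqref{4.sob} gives the first tail bound.

If $X_k\in\Lambda_x$ and $v^+(x)>K$, the cube of side $3\ell\eta$ centered at $X_k$ contains
more than $KV/2$ particles of $\widehat X_k$. By Markov's inequality, the set of centers with
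this property has measure at most $C/K$. We use it as $D_k$ in \eqref{4.sob} to obtain the
second bound.
\end{proof}

Let $\G_x$ be the $\sigma$-field generated by the labels of the particles in $\Lambda_x$
and the positions of all other particles. In the next two lemmas, $o(1)$ tends to zero as
$N\to\infty$, uniformly in $F$, for fixed $K$, $\delta$, and $y$.

\begin{lemma}[One-block estimate]\label{lem.one}
Let $G_x$ be $\G_x$-measurable with $|G_x|\le1_{\{v^+(x)\le K\}}$, and let $g_x$ be
functions of $X$ with $0\le g_x\le|j(x)|$. Then, uniformly in $G$ and $g$,
\begin{align}
  \bigg|\int_{\T}\E_F\big[G_x\big(g_x-\mu(g_x|\G_x)\big)\big]\d x\bigg|
  &\le o(1)(1+\I(F)),\label{4.one0}\\
  \bigg|\int_{\T}\E_F\big[G_x\big(j_i(x)-z_i(v(x))\big)\big]\d x\bigg|
  &\le o(1)(1+\I(F)).\label{4.one}
\end{align}
\end{lemma}

\begin{proof}
After rescaling by $\eta$, the conditional measure $\mu(\cdot|\G_x)$ is the Gibbs measure of
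Section \ref{sec.free} with $m=Vv(x)$ and some boundary condition $\omega$. On
$\{v^+(x)\le K\}$, its energy lies between $0$ and $C(KV)^2/\lambda_N=CK^2\lambda_N\ell^{2d}$,
and $h_k\le CK\ell^d$ for $X_k\in\Lambda_x$. By \eqref{3.ell}, there exists $M=N^{o(1)}$
such that, on this event, $|j(x)|\le M$ and the conditional density has ratio of maximum to
minimum at most $M$.

The uniform measure on a product of cubes of side $\ell\eta$ has Poincar\'e constant at most
$(\ell\eta)^2$. Comparing with it, we find for $f=\sqrt F$ and $\bar f=\mu(f|\G_x)$ that
$$
  \int1_{\{v^+(x)\le K\}}(f-\bar f)^2\d\mu
  \le M(\ell\eta)^2\sum_k\int1_{\{X_k\in\Lambda_x\}}|\na_kf|^2\d\mu.
$$
The integral in $x$ of the right-hand side is at most $M(\ell\eta)^2V\I(F)$. Moreover,
$$
  \E_F\big[G_x(g_x-\mu(g_x|\G_x))\big]=\int G_x(f^2-\bar f^2)(g_x-\mu(g_x|\G_x))\d\mu
$$
and $\|f+\bar f\|_{L^2(\mu)}\le2$. By the Cauchy--Schwarz inequality, the left-hand side of
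\eqref{4.one0} is at most
$$
  2M^{3/2}\ell\eta\,(V\I(F))^{1/2}=N^{-1/d+o(1)}\I(F)^{1/2}.
$$
This proves \eqref{4.one0}. The factor $e^{h_k}$ removes particle $k$ from the Gibbs weight,
so $\mu(j_i(x)|\G_x)=m_i/(Vr_i(m-e_i|\omega))$. Hence \eqref{4.one} follows from
\eqref{3.ratio}.
\end{proof}

We use the cut-off function $\chi_K(r)=\min\{1,(K+1-r)_+\}$.

\begin{lemma}[Two-block estimate]\label{lem.two}
Fix $i$, $y\neq0$, and $K,\delta>0$. Write $z=z_i(v(x))$, $z'=z_i(v(x+y))$, and
$\chi=\chi_K(v^+(x))\chi_K(v^+(x+y))$. Then
$$
  D:=\E_F\int_{\T}\chi\,\frac{(z-z')^2}{z+z'+\delta}\d x\le2|y|^2\I(F)+o(1)(1+\I(F)).
$$
\end{lemma}

\begin{proof}
Let $G_x=\chi(z-z')/(z+z'+\delta)$. For large $N$, the cubes $\Lambda_x^+$ and
$\Lambda_{x+y}^+$ are disjoint, so $G_x$ is measurable with respect to both $\G_x$ and
$\G_{x+y}$. It is a uniformly continuous function of the block densities, and these change
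by at most $1/V$ when a particle is removed. Thus $G_x(X)-G_x(\widehat X_k)=o(1)$ uniformly.
Let $\simeq$ denote equality up to $o(1)(1+\I(F))$, and abbreviate
$F_k(\xi)=F(\xi,\widehat X_k)$. By \eqref{4.one}, Lemma \ref{lem.tail}, and \eqref{4.key},
\begin{align*}
  D&\simeq\E_F\int_{\T}G_x\big(j_i(x)-j_i(x+y)\big)\d x\\
  &\simeq\frac1N\sum_{k\in I_i}\int\int_{\T}\frac1{|\Lambda_x|}\int_{\Lambda_x}
  G_x(\widehat X_k)\big(F_k(\xi)-F_k(\xi+y)\big)\d\xi\d x\d\mu_k.
\end{align*}
We apply the inequality $G(a-b)\le\frac12G^2(a+b)+(\sqrt a-\sqrt b)^2$ for $a,b\ge0$.
The second term contributes at most $|y|^2\I(F)$, because
$$
  \int_{\T}\big(\sqrt{F_k(\xi)}-\sqrt{F_k(\xi+y)}\big)^2\d\xi
  \le|y|^2\int_{\T}|\na\sqrt{F_k}|^2\d\xi.
$$
For the first term, we reverse the two steps above, with $G_x^2$ in place of $G_x$. Its
contribution is $\simeq\frac12\E_F\int G_x^2(z+z')\d x\le D/2$.
\end{proof}

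\section{Proof of Theorem \ref{thm.conv}}\label{sec.conv}

We first prove tightness. Then we show that the block activities converge in measure, even
though the block densities may oscillate. Finally, we identify the flux.

{\em Step 1: Tightness.} It\^o's formula gives, for $\phi\in C^\infty(\T)$,
\begin{equation}\label{5.ito}
  \langle\rho_i^N(t),\phi\rangle=\langle\rho_i^N(0),\phi\rangle
  -\int_0^t\langle\rho_i^N,\na U_i\cdot\na\phi\rangle\d\tau
  +\sigma_i\langle\Theta_i^N(t),\Delta\phi\rangle+M^N(t).
\end{equation}
By Doob's inequality and Lemmas \ref{lem.ent} and \ref{lem.tail}, the martingale satisfies
$\E\sup_t|M^N(t)|^2\le C_\phi/N$. The same lemmas show for every $K\ge1$ that
$$
  J_i^N(t)(\T)\le Ce^K+R_K^N(t),\qquad\E\int_0^TR_K^N\d t\le CK^{-\gamma}.
$$
So $\Theta^N$ is equicontinuous in probability, and its total mass is uniformly integrable.
In view of \eqref{5.ito}, the pair $(\rho^N,\Theta^N)$ is tight.

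We pass to a subsequence that converges in law. The quantities $v$, $v^+$, and the time
integrals of $j$ are functions of $(\rho^N,\Theta^N)$. By Skorokhod's theorem, we may
therefore assume that $(\rho^N,\Theta^N)\to(\rho,\Theta)$ almost surely. Below, $\iint$
denotes the integral over $(0,T)\times\T$, and ``measure'' refers to the product of the
probability measure with $\d t\,\d x$.

{\em Step 2: Convergence of the activities.} Lemmas \ref{lem.ent} and \ref{lem.tail} give
$\E\iint|v|1_{\{|v|>K\}}\le CK^{-\gamma}$. Integrating in $K$, we obtain
\begin{equation}\label{5.mom}
  \E\iint|v|^q\le C,\qquad q=1+\gamma/2.
\end{equation}
Let $\iota_\eps$ be an even mollifier supported in the ball of radius $\eps$. As
$N\to\infty$, $v*\iota_\eps\to\rho*\iota_\eps$ uniformly, almost surely. By
\eqref{5.mom} and Fatou's lemma, $\E\iint|\rho*\iota_\eps|^q\le C$ for all $\eps$. Hence
$\rho(t)=u(t)\d x$ for a.e.\ $t$, with $u\in L^q$.

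We integrate Lemma \ref{lem.two} in time. We have
$(\sqrt z-\sqrt{z'})^2\le(z-z')^2/(z+z'+\delta)+\delta$, and $\chi=1$ outside a set of
measure $C/K$. Letting $N\to\infty$ and then $K\to\infty$, $\delta\to0$, we infer for all
$L>0$ and $y\neq0$ that
\begin{equation}\label{5.two}
  \limsup_{N\to\infty}\E\iint\min\Big\{L,
  \big(\sqrt{z_i(v(x))}-\sqrt{z_i(v(x+y))}\big)^2\Big\}\le C|y|^2,
\end{equation}
with $C$ independent of $L$.

Now apply Lemma \ref{lem.bary} with $v_0=v(x)$, taking for $\nu$ the image of
$\iota_\eps(y)\d y$ under $y\mapsto v(x+y)$. By \eqref{5.mom}, the conditions involving $K$
in that lemma hold outside a set of measure $C/K$. By \eqref{5.two} with $L=1$ and Markov's
inequality,
$$
  \limsup_{N\to\infty}\operatorname{meas}\big\{|z(v*\iota_\eps)-z(v)|>\delta\big\}
  \le\frac CK+\frac{C\eps^2}{\vartheta(K,\delta)}.
$$
Moreover, $z(v*\iota_\eps)\to z(u*\iota_\eps)$ as $N\to\infty$, and
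$z(u*\iota_\eps)\to z(u)$ in measure as $\eps\to0$. We let $\eps\to0$ and then
$K\to\infty$ to conclude that
\begin{equation}\label{5.z}
  z(v)\to z(u)\quad\mbox{in measure as }N\to\infty.
\end{equation}
Passing to the limit in \eqref{5.two} and letting $L\to\infty$ bounds the difference
quotients of $\sqrt{z_i(u)}$ in $L^2$. This is the gradient estimate of the theorem.

{\em Step 3: Identification of the flux.} Fix $i$ and set $z^{N,K}=\chi_K(v^+)z_i(v)$.
For $K'>K$, we use \eqref{4.one} with $G_x=(\chi_{K'}-\chi_K)(v^+(x))$ and Lemma
\ref{lem.tail} to find that
$$
  \limsup_{N\to\infty}\E\iint(z^{N,K'}-z^{N,K})\le CK^{-\gamma}.
$$
If $L\ge\max_{|v|\le K+1}z_i(v)$, then
$$
  0\le\min\{L,z_i(v)\}-z^{N,K}\le z^{N,K'}-z^{N,K}+L1_{\{v^+>K'\}}.
$$
We let $N\to\infty$, using \eqref{5.z}, then $K'\to\infty$, and then $L\to\infty$. This shows
that $\E\iint z_i(u)<\infty$ and
\begin{equation}\label{5.L1}
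  \limsup_{N\to\infty}\E\iint|z_i(u)-z^{N,K}|\le CK^{-\gamma}.
\end{equation}

Let $g\in C(\T)$ with $|g|\le1$ and $0\le t_0<t_1\le T$. Let $\Psi$ be a continuous
functional of paths on $[0,t_0]$ with values in $[1,2]$, and let
$\Psi^N=\Psi(\rho^N,\Theta^N)$. We apply \eqref{4.one} with $G_x=g(x)\chi_K(v^+(x))$ and
Lemma \ref{lem.tail} to the tilted densities of Lemma \ref{lem.ent}:
\begin{equation}\label{5.tilt}
  \limsup_{N\to\infty}\bigg|\E\bigg[\Psi^N\int_{t_0}^{t_1}\int_{\T}
  g\,(j_i-z^{N,K})\d x\d t\bigg]\bigg|\le CK^{-\gamma}.
\end{equation}
As $g$ is uniformly continuous and the mass of $\Theta^N$ is uniformly integrable,
$\int_{t_0}^{t_1}\int gj_i\d x\d t$ converges in mean to
$\langle\Theta_i(t_1)-\Theta_i(t_0),g\rangle$. We combine \eqref{5.L1} and \eqref{5.tilt} and
let $K\to\infty$. Then the process
$$
  Y(t)=\langle\Theta_i(t),g\rangle-\int_0^t\int_{\T}g\,z_i(u)\d x\d\tau
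$$
satisfies $\E[\Psi(\rho,\Theta)(Y(t_1)-Y(t_0))]=0$. Hence $Y$ is a martingale for the
filtration of $(\rho,\Theta)$. It is continuous and starts at zero. It has finite variation,
since $\Theta_i$ is nondecreasing in time. Therefore $Y=0$ almost surely.

This identifies $\Theta$. By the law of large numbers, $\rho_i^N(0)\to u_{0,i}$, and the
limit of \eqref{5.ito} is \eqref{2.weak}. The proof is complete.

\section{Proof of Proposition \ref{prop.max}}\label{sec.max}

Let $\tilde z$ be the right-hand side of \eqref{1.z}, and write $s=u_1+u_2$ and $w=u_1-u_2$.

{\em Step 1: The coexistence region.} For $w\neq0$, the relation
$u_1e^{-u_1}=u_2e^{-u_2}$ means that $s=s_*(w):=w\coth(w/2)$. The function $s_*$ is even,
analytic, and increasing in $|w|$, and $s_*(0)=2$. Hence $u_\pm(s)$ are well defined and
${\mathcal C}=\{s>s_*(w)\}$. With $b(w)=(w/2)/\sinh(w/2)\le1$, we have
$\frac12(s_*(w)\pm w)=b(w)e^{\pm w/2}$. Consequently,
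\begin{equation}\label{6.b}
  u_1\le b(w)e^{w/2},\qquad u_2\le b(w)e^{-w/2}\qquad\mbox{for }u\notin{\mathcal C},
\end{equation}
with equality exactly on the curve $s=s_*(w)$. On this curve, $\zeta(s)=b(w)e^{s/2}$.
With $t=|w|/2$, we have $\log\zeta=\log(t/\sinh t)+t\coth t$, whose derivative
$1/t-t/\sinh^2t$ is positive. So $\zeta$ is increasing in $s$. The map $\tilde z$ is
continuous, and every segment meets the curve $s=s_*(w)$ in finitely many points.

{\em Step 2: Monotonicity.} In ${\mathcal C}$, all entries of $D\tilde z$ equal
$\zeta'(s)\ge0$, so $D\tilde z$ is positive semidefinite. Outside $\overline{\mathcal C}$,
the symmetric part of
$$
  D\tilde z=\begin{pmatrix}e^{u_2}&u_1e^{u_2}\\u_2e^{u_1}&e^{u_1}\end{pmatrix}
$$
has positive diagonal entries. By \eqref{6.b}, its determinant satisfies
$$
  e^s\Big(1-\frac14\big(u_1e^{-w/2}+u_2e^{w/2}\big)^2\Big)\ge e^s(1-b(w)^2)\ge0.
$$
Thus $t\mapsto\tilde z(u'+t(u-u'))\cdot(u-u')$ is continuous and piecewise nondecreasing.
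This proves \eqref{2.mon} for $\tilde z$.

{\em Step 3: Identification of $\Phi$.} Define $\widetilde\Phi=\Phi_0$ outside
${\mathcal C}$ and $\widetilde\Phi=\Phi_0(u_+(s),u_-(s))$ in ${\mathcal C}$. On the line
$u_1+u_2=s>2$, the critical points of $\Phi_0$ are $u_1=u_-,s/2,u_+$, and the outer two are
its minima. So $\widetilde\Phi\le\Phi_0$. Both partial derivatives of $\Phi_0$ equal
$\log\zeta(s)$ at $(u_\pm,u_\mp)$, so $\pa_i\widetilde\Phi=\log\tilde z_i$ in the open
quadrant. The Hessian of $\widetilde\Phi$ is positive semidefinite in ${\mathcal C}$, as
$\zeta$ increases, and outside $\overline{\mathcal C}$, as $u_1u_2\le1$ by \eqref{6.b}.
Hence $\widetilde\Phi$ is convex.

Since $\Phi\le\Phi_0$ and $\Phi$ is convex, we have $\Phi\le\widetilde\Phi$. For the converse,
let $u_1,u_2>0$, $\xi=\na\widetilde\Phi(u)$, and $c=\widetilde\Phi(u)-\xi\cdot u$. Then
$\Phi_0(v)-\xi\cdot v\ge c$ for all $v$. Given a profile $\varrho$ with mean $u$, we insert
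$v=(\varrho_1(x),\varrho_2(y))$, multiply by $B_{12}(x-y)$, and integrate over
$\Lambda\times\Lambda$. The integrals of $B_{12}(x-y)$ over $\Lambda$ in either variable lie
in $[0,1]$ and equal one on $\Lambda^\circ$. In the remaining boundary layer, we use
$r(\log r-1)-\xi_ir\ge-e^{\xi_i}$. It follows that the functional in \eqref{3.var} is at
least $\xi\cdot u+c-C(u)/\ell$. Thus $\Phi(u)\ge\widetilde\Phi(u)$, and by continuity
$\Phi=\widetilde\Phi$ and $z=\tilde z$.

\section{Proof of Theorem \ref{thm.uniq}}\label{sec.uniq}

In view of Theorem \ref{thm.conv}, only the uniqueness has to be shown. We use the
$H^{-1}$ method, with some care because weak solutions are merely integrable.

{\em Step 1: Regularized $H^{-1}$ estimate.} For $0<\eps<1$, the operator
$P_\eps=(1-\eps\Delta)^{-d}$ is the convolution with a probability density, and it maps
measures to $L^2(\T)$. For a finite signed measure $g$ with mean $\bar g$, we set
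$\|g\|_\eps=\|(-\Delta)^{-1/2}P_\eps(g-\bar g)\|_{L^2}$. Suppose that
$\pa_tg=\diver(g\na U_i)+\sigma_i\Delta f$ with $f,g\in L^1((0,T)\times\T)$. Using Fourier
series and Lemma \ref{lem.comm}, we obtain, with $C$ independent of $\eps$,
\begin{equation}\label{7.H}
  \frac12\frac{\d}{\d t}\|g\|_\eps^2+\sigma_i\int_{\T}P_\eps g\,P_\eps f\d x
  \le C(\|g\|_\eps^2+\bar g^2)+\sigma_i\bar g\int_{\T}f\d x.
\end{equation}
Take $g=u_i$ and $f=z_i(u)$ for a weak solution $u$. Both functions are nonnegative, so
Gronwall's and Fatou's lemmas give
\begin{equation}\label{7.uz}
  u\cdot z(u)\in L^1((0,T)\times\T).
\end{equation}

Let $u'$ be another weak solution with the same initial datum, and write $z=z(u)$ and
$z'=z(u')$. We apply \eqref{7.H} to $g=u_i-u_i'$, which has mean zero, divide by $\sigma_i$,
and sum over $i$:
\begin{equation}\label{7.diff}
  e^{-Ct}\sum_i\frac{\|(u_i-u_i')(t)\|_\eps^2}{2\sigma_i}
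  \le-\int_0^te^{-C\tau}\int_{\T}\Pi_\eps\d x\d\tau,\qquad
  \Pi_\eps=P_\eps(u-u')\cdot P_\eps(z-z').
\end{equation}
Along a sequence $\eps\to0$, we have $\Pi_\eps\to(u-u')\cdot(z-z')$ almost everywhere.
Suppose that this limit is nonnegative and that $\Pi_\eps$ is bounded from below by a sequence
converging in $L^1$. Then Fatou's lemma in \eqref{7.diff} gives $u=u'$.

{\em Step 2: Cases (i) and (ii).} Inequality \eqref{2.mon} holds in case (ii) by Proposition
\ref{prop.max}, and in case (i) because $z=e^{\Phi'}$ is nondecreasing. We use it at two
different points:
$$
  u(x)\cdot z'(y)+u'(y)\cdot z(x)\le u(x)\cdot z(x)+u'(y)\cdot z'(y).
$$
Averaging in $x$ and in $y$ with the kernel of $P_\eps$ yields
$\Pi_\eps\ge-P_\eps(u\cdot z+u'\cdot z')$. The right-hand side converges in $L^1$ by
\eqref{7.uz}, and Step 1 applies.

{\em Step 3: Case (iii).} Here, $u_i\le z_i(u)\le4|u|$ by Proposition \ref{prop.free}. So
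\eqref{7.uz} shows that $u,z(u)\in L^2$ for every weak solution, and $\Pi_\eps$ converges in
$L^1$. Exchanging the species and reflecting space leaves $Q_\ell$ invariant, so $\Phi$ is
symmetric. Hence $u'=(u_2,u_1)$ is a weak solution as well. By convexity and symmetry,
$u_1-u_2$ and $z_1-z_2$ never have opposite signs, that is, $(u-u')\cdot(z-z')\ge0$. Step 1
shows that $u_1=u_2$ for every weak solution. Finally, $r\mapsto z_1(r,r)=z_2(r,r)$ is
nondecreasing because $r\mapsto\Phi(r,r)$ is convex. Thus Step 1 applies to any two weak
solutions.

\section{Proof of Theorem \ref{thm.seg}}\label{sec.seg}

The bounds for $\kappa$ follow from \eqref{6.b} and the strict concavity of $u_1(s-u_1)$.
By Section \ref{sec.max}, $u\cdot\na\psi-\psi=u\cdot\na\Phi-\Phi-|u|$ equals $u_1u_2$ outside
${\mathcal C}$ and is constant on each segment of $\overline{\mathcal C}$ with fixed $|u|$.
Therefore,
\begin{equation}\label{8.kappa}
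  \kappa(u)=\frac{\d}{\d\beta}\Big|_{\beta=1}\frac{\psi(\beta u)}{\beta}.
\end{equation}
The substitution $\varrho\mapsto\beta\varrho$ in \eqref{3.var} shows that
$\psi(\beta u)/\beta$ is the function $\psi$ associated with the kernel $\beta B_{12}$.

Let $g_x=V^{-1}\sum_{k\in I_1}h_k1_{\{X_k\in\Lambda_x\}}$, so that $0\le g_x\le j_1(x)$.
Given $\G_x$, adding $(\beta-1)Vg_x$ to the energy multiplies the kernel and $\omega_1$ by
$\beta$. The resulting function $-V^{-1}\log Q_\ell$ is concave in $\beta$, and its derivative
at $\beta=1$ is $\mu(g_x|\G_x)$. If $m/V\to u$, it converges to $\psi(\beta u)/\beta$ for
rational $\beta>0$ by \eqref{3.unif}. Lemma \ref{lem.concave} and \eqref{8.kappa} show that
$\mu(g_x|\G_x)-\kappa(v(x))\to0$ uniformly on $\{v^+(x)\le K\}$. We use \eqref{4.one0} on this
set, and Lemma \ref{lem.tail} and $\kappa\le1$ on its complement. Letting $K\to\infty$ gives
\begin{equation}\label{8.rep}
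  \E\iint g(x)\big(g_x-\kappa(v(x))\big)\to0.
\end{equation}

Next, $\kappa$ is constant on the level sets of $z$. Indeed, these sets are convex, and $z$ is
locally injective outside $\overline{\mathcal C}$, where $u_1u_2<1$. So a level set with more
than one point lies in $\overline{\mathcal C}$, where $z$ determines $|u|$. Since
$v_i\le z_i(v)$, a compactness argument shows that $z(v)\to z(u)$ implies
$\kappa(v)\to\kappa(u)$. By \eqref{5.z}, this convergence holds in measure. As $g$ is uniformly
continuous, $\E\iint g(x)g_x$ differs by $o(1)$ from the left-hand side in part (i). Together
with \eqref{8.rep}, this proves (i).

In part (ii), $z(u_0)$ is constant by \eqref{1.z}. So $u(t)=u_0$ is a weak solution, and it is
the only one. It solves \eqref{1.skt} only if
$u_{0,1}e^{u_{0,2}}=e^{|u_0|}u_{0,1}e^{-u_{0,1}}$ is constant on $\T$. For continuous $u_0$,
this forces $u_0$ to be constant.

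\begin{appendix}
\section{Auxiliary results}

\begin{lemma}[Derivatives of concave functions, {\cite[Theorems 10.8 and 24.5]{Roc70}}]
\label{lem.concave}
Let $g_N$ be concave functions on an open interval that converge on a dense subset to a
continuous function $g$. If $g$ is differentiable at $t$, then both one-sided derivatives of
$g_N$ at $t$ converge to $g'(t)$.
\end{lemma}

\begin{lemma}[Averages along level sets]\label{lem.bary}
Let $q>1$ and $K,\delta>0$. There exists $\vartheta=\vartheta(K,\delta)>0$ with the following
property. If $v_0\in[0,\infty)^n$ and a probability measure $\nu$ on $[0,\infty)^n$ satisfy
$|v_0|\le K$, $\int|v|^q\d\nu\le K$, and
$$
  \sum_i\int\min\Big\{1,\big(\sqrt{z_i(v)}-\sqrt{z_i(v_0)}\big)^2\Big\}\d\nu(v)\le\vartheta,
$$
then $|z(\int v\,\d\nu)-z(v_0)|\le\delta$.
\end{lemma}

\begin{proof}
Otherwise, there are counterexamples with $\vartheta\to0$. Along a subsequence, the points $v_0$
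converge, the measures $\nu$ converge weakly, and their means converge because of the moment
bound. The limit measure is concentrated on the closed convex set $\{z=z(v_0)\}$, so its mean
lies in this set. This contradicts the continuity of $z$.
\end{proof}

\begin{lemma}[Commutator estimate]\label{lem.comm}
Let $U\in C^\infty(\T)$, and let $(\cdot,\cdot)_\eps$ be the bilinear form associated with
$\|\cdot\|_\eps$. Then $|(\diver(g\na U),g)_\eps|\le C(\|g\|_\eps^2+\bar g^2)$ for all finite
signed measures $g$, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
The mean of $g$ contributes $\bar g(\Delta U,g)_\eps$, so we may assume that $\bar g=0$. Let
$a(\xi)=|\xi|^{-1}(1+\eps|\xi|^2)^{-d}$. Symmetrizing the Fourier series over
$\xi,\xi'\in2\pi{\mathbb Z}^d\setminus\{0\}$ gives
$$
  2(\diver(g\na U),g)_\eps=\sum_{\xi,\xi'}{\mathrm i}\big(a(\xi)^2\xi-a(\xi')^2\xi'\big)
  \cdot\widehat{\na U}(\xi-\xi')\,\hat g(\xi')\overline{\hat g(\xi)}.
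$$
Uniformly in $\eps$, we have
$|a(\xi)^2\xi-a(\xi')^2\xi'|\le C|\xi-\xi'|^{2d+2}a(\xi)a(\xi')$. For $|\xi-\xi'|\le|\xi|/2$,
this follows from the mean-value theorem. Otherwise, it follows from
$|\xi|,|\xi'|\le3|\xi-\xi'|$. Since $\widehat{\na U}$ decays rapidly, Young's convolution
inequality finishes the proof.
\end{proof}
\end{appendix}

\end{document}
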